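# Single-impurity polarons in hard-core lattice bosons up to unit filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact results, uniform in the system size, for one mobile impurity in a bath of hard-core bosons on the square lattice. In the two-component hard-core limit with equal hoppings, we prove that the effective mass is finite in the thermodynamic limit whenever the bath is partly filled. As the filling approaches one, the mass obeys $m^*/m_0=[\pi-1+o(1)]/(1-n_{\rm b})$. The constant was known for a single vacancy. Here it is established for an interacting gas of vacancies, with the thermodynamic limit taken first. The main step is an inequality showing that no low-energy state can deplete the vacancies at even one site. A slower impurity is heavier by at least a factor of order $|\ln(1-n_{\rm b})|$. Finally, the ground-state residue is $O(1-n_{\rm b})$ for every repulsive coupling, however weak.

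## I. Introduction

An impurity moving through a quantum medium carries a distortion with it. The resulting polaron is described by its energy, its effective mass $m^*$, and its residue $Z_0$. When the medium is gapless, a finite simulation cannot by itself decide whether the mass stays finite in a large system.

Hard-core lattice bosons are a simple strongly correlated medium of this kind. Zhang [1] recently computed the polaron properties of this bath by quantum Monte Carlo on a $40\times40$ lattice, finding a finite mass and a nonzero residue at all accessible fillings. In the two-component hard-core limit those data end at $n_{\rm b}\simeq0.39$, and the approach to unit filling was left open.

Two earlier works bear on that regime. A variational study [2] found that the residue collapses near unit filling at strong repulsion but survives at weak repulsion. Kiely, Zhang, and Mueller [3] solved the two-component hard-core model with one vacancy. They obtained a spin stiffness of $1/(\pi-1)$ per vacancy and treated finite vacancy densities numerically. The same number governs classical tracer diffusion in a nearly full lattice [4].

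A one-vacancy calculation does not control the gas at positive vacancy density. The impurity moves only when a vacancy passes, so rare barriers of low vacancy density could stop it without affecting the leading bulk energy. Trial states cannot exclude this, because they bound the mass only from below [5].

In this work we bound the mass from above. For equal hoppings and infinite repulsion, we prove that it is finite throughout the partly filled regime and find its exact divergence at unit filling. We also bound the mass of a slower impurity from below and show that the residue collapses at all repulsive couplings. The arguments assume neither condensation nor a phonon spectrum.

Section II defines the model, and Sec. III introduces the observables and tools. The results are stated in Sec. IV A and proved in Secs. IV B–IV F. Section V concludes.

## II. Model

On an $L\times L$ torus, with bath hopping $t_{\rm b}=1$,

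$$
H=-\sum_{\langle ij\rangle}\big(t_{\rm imp}a_i^\dagger a_j+b_i^\dagger b_j+{\rm H.c.}\big)+\sum_i\big(U_{\rm ib}n_{{\rm imp},i}-\mu_{\rm b}\big)n_{{\rm b},i}. \tag{1}
$$

The bath bosons are hard-core, and there is one impurity. As in Ref. [1], $\mu_{\rm b}$ sets the filling. The bath is partly filled for $|\mu_{\rm b}|<4$.

We describe the bath by its holes (vacancies). Let $c_y=b_y^\dagger$, $h_y=c_y^\dagger c_y$, and $\tau_{yy'}=(c_y-c_{y'})^\dagger(c_y-c_{y'})$. Up to a constant, the bath Hamiltonian is

$$
\mathcal K=T-\mu N-E_0,\qquad T=\sum_{\langle yy'\rangle}\tau_{yy'},\qquad N=\sum_yh_y, \tag{2}
$$

where $\mu=4-\mu_{\rm b}$ and $E_0$ makes the lowest eigenvalue zero. The operators $T_B$ and $N_B$ contain only the bonds and sites inside a region $B$.

A configuration is a set $A$ of holes. A *move* exchanges a hole with a neighboring particle. Let $\psi(A)$ be a normalized ground state of $\mathcal K$ with a definite number $\delta L^2$ of holes. By the Perron–Frobenius theorem it is positive in its sector and translation invariant. We write $\mathsf E$ and $\mathsf P$ for expectation and probability under $\psi^2$.

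We call $U_{\rm ib}=\infty$, $t_{\rm imp}=1$ the *symmetric point*. There the impurity is a bath boson carrying a label. The function $\psi(A)$, taken independent of the label position, is a positive eigenfunction and hence a ground state [6]. The filling is $n_{\rm b}=1-\delta-L^{-2}$.

## III. Method and observables

Constants $C,c>0$ never depend on $L$. In sums over moves, a prime denotes the value after the move, and a move and its reverse count once.

### A. Quasiparticle properties

*Residue.* $Z_0$ is the squared overlap of the polaron ground state with $a^\dagger_{\mathbf k=0}$ applied to the bath ground state, at the same number of bath bosons.

*Effective mass.* In the impurity frame, the total momentum $\mathbf k$ enters as a phase on the impurity hops. This defines the lowest band $E_{\rm p}(\mathbf k)$ for real $\mathbf k$, and

$$
\frac{m_0}{m^*}=\frac{1}{2t_{\rm imp}}\,\partial_{k_1}^2E_{\rm p}(0).
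$$

At the symmetric point, extend $A$ periodically and let the label position $x$ range over $\mathbb Z^2\setminus A$. Let $\mathcal M_x$ be the set of moves in which the label either rests at $x$ or passes between $x$ and one of $x-\hat e_1$, $x-\hat e_2$. For real functions $u(x,A)=x_1+g(A-x)$, define

$$
\mathcal E(u)=\sum_{\mathcal M_x}\psi\psi'(u-u')^2 .
$$

This does not depend on $x$.

A state $\psi v$ of definite momentum has excitation energy $\sum_{\mathcal M_x}\psi\psi'|v-v'|^2/\sum_{A\not\ni x}\psi^2|v|^2$. Second-order perturbation theory with $v=e^{ikx_1}(1+ikg+\cdots)$ gives

$$
\frac{m_0}{m^*}=\frac{\min_u\mathcal E(u)}{1-\delta}. \tag{3}
$$

This is the variational formula for tracer diffusion [7,8]. Taking $g=0$ shows that $\min\mathcal E\le\delta$.

### B. Labelled states and local inequalities

*Labelled functions.* If $w$ depends on $A$ and on the positions of some labels, put

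$$
|w|(A)=\Big(\sum_{\rm labels}w^2\Big)^{1/2},\qquad \mathcal D(w)=\sum_{\rm moves}\psi\psi'\sum_{\rm labels}(w-w')^2 .
$$

A move permutes the possible label positions, so the triangle inequality gives

$$
\big\langle\psi|w|,\mathcal K\,\psi|w|\big\rangle=\mathcal D(|w|)\le\mathcal D(w). \tag{4}
$$

Operator inequalities for the bath therefore apply to labelled functions. We also use the product rule

$$
\psi\psi'(\zeta w-\zeta'w')^2\le2\max(\zeta^2,\zeta'^2)\,\psi\psi'(w-w')^2+(\zeta-\zeta')^2(\psi^2w^2+\psi'^2w'^2). \tag{5}
$$

To check it, assume $|w'|\le|w|$ and write the difference as $\zeta(w-w')+(\zeta-\zeta')w'$.

*Functions on a square.* On a square of side $b$, a function with mean $\bar f$ satisfies the standard bounds

$$
\max|f-\bar f|^2\le C\ln b\sum|\nabla f|^2,\qquad \sum|f-\bar f|^2\le Cb^2\sum|\nabla f|^2 . \tag{6}
$$

*Empty and full squares.* Let $\Pi^{\rm h}$ and $\Pi^{\rm p}$ project onto a given square of side $k$ containing only holes or only particles. Cutting its boundary bonds changes $\mathcal K$ by $O(k)$ in norm. Both uniform configurations are eigenstates of the isolated square. Comparing them with a product state of density $(4+\mu_{\rm b})/8$ gives

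$$
\frac{k^2}{16}\Big[(4+\mu_{\rm b})^2\Pi^{\rm h}+(4-\mu_{\rm b})^2\Pi^{\rm p}\Big]\le\mathcal K+Ck . \tag{7}
$$

Let $P_j$ be the probability that a square of radius $j$ contains only holes. Only moves across its boundary contribute to the energy of $\Pi^{\rm h}\psi$, which is therefore at most $Cj\sqrt{P_jP_{j-1}}$. Equation (7) then gives $P_j\le(C/j)^2P_{j-1}$ for large $j$. Thus $P_j$ decays faster than any exponential, uniformly as $\mu_{\rm b}\to4$.

*Winding sum rule.* Put $d_{xx'}=u(x',A)-u(x,A)$, with $d_{xx'}=0$ if either site is a hole. Let $\hat z$ be the particle nearest to $z$, with ties broken covariantly, and let $W_z=u(\hat z)-u(\widehat{z-e_1})$.

The sum of $W_z$ over $L$ consecutive sites of a row is $L$. Summing over the positions of the two nearest particles, with Cauchy–Schwarz and the decay of $P_j$, also bounds $W_z$ on any event $\mathcal H$. Hence

$$
\mathsf EW_z=1,\qquad \mathsf E\big[|W_z|;\mathcal H\big]\le C\,\mathsf P(\mathcal H)^{1/4}\sup_re^{-|r|_1}\big(\mathsf Ed_{0r}^2\big)^{1/2}. \tag{8}
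$$

## IV. Polaron properties in a hard-core bath

### A. Single-impurity quasiparticle properties

**Result 1.** At the symmetric point, for every $\mu_{\rm b}\in(-4,4)$ there is a finite $C(\mu_{\rm b})$ such that $m^*/m_0\le C(\mu_{\rm b})$ for all large $L$.

**Result 2.** At the symmetric point, along any sequence with $\mu\to0^+$ and $\mu L^2\to\infty$,

$$
\frac{m^*}{m_0}=\frac{\pi-1+o(1)}{1-n_{\rm b}},\qquad 1-n_{\rm b}=[1+o(1)]\frac{\mu\ln(1/\mu)}{8\pi}. \tag{9}
$$

In particular, $L\to\infty$ may be taken first. The second relation is the lattice form of the known dilute-gas equation of state [9,10].

**Result 3.** For $U_{\rm ib}=\infty$ and $0<t_{\rm imp}<1$, at the particle numbers of Result 2,

$$
\frac{m^*}{m_0}\ge c\,(1-t_{\rm imp})\frac{|\ln(1-n_{\rm b})|}{1-n_{\rm b}} . \tag{10}
$$

**Result 4.** For every $U_{\rm ib}\in(0,\infty]$, every $t_{\rm imp}>0$, and every bath with at least one hole,

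$$
Z_0\le C(U_{\rm ib},t_{\rm imp})\,(1-n_{\rm b}). \tag{11}
$$

### B. Finite mass in the hard-core limit

As in classical tracer diffusion [8], we pass the label between particles by local moves that restore $A$. Here the weights $\psi$ are unknown, so we first control their local ratios.

Let $Q=[-4k,4k]^2$. Its four *side squares* are $[2k,3k]\times[0,k]$ and the rotations of this square. Call $A$ *good* if:

- $Q$ contains a hole;
- each side square contains a particle;
- for every rearrangement of $A$ inside $Q$, every move in $Q$ has $\psi'/\psi\le R$.

For a bond $e$, let $r_e(A)=\psi(A^e)/\psi(A)$, where $A^e$ has the contents of the two ends exchanged. Keeping only this bond in $\mathcal D$ and expanding the square gives $r_e\le\mathcal K+1$ in the sector of $\psi$. A permutation of the sites of $Q$ changes $\mathcal K$ by at most $C_k$ in norm. So $r_e$ evaluated on any fixed rearrangement is at most $\mathcal K+C_k$. With Eq. (7) and Markov's inequality,

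$$
\mathbb 1_{\rm bad}\le(C/k+C_k/R)(1+\mathcal K). \tag{12}
$$

Take the two-label function $w=\mathbb 1_{x=0}\,e^{-|x'|_1}d_{xx'}$ and put $Y=\mathsf E|w|^2$. Equation (5) and translation invariance give $\mathcal D(w)\le C(\mathcal E+Y)$. By Eqs. (4) and (12), bad configurations contribute at most $(C/k+C_k/R)(\mathcal E+Y)$ to $Y$.

In a good configuration the label can be carried to any particle $x''\in Q$. We bring a hole next to it, exchange, repeat, and finally restore the holes. This is possible because $Q$ with one site removed is connected. The path has bounded length and weights comparable to $\psi(A)^2$, so $\mathsf E[d_{0x''}^2;{\rm good}]\le C_{k,R}\,\mathcal E$.

For $r\notin Q$, one side square has $|r-x''|_1\le|r|_1-k$ at all its sites $x''$. We write $d_{0r}=d_{0x''}+d_{x''r}$ for a particle $x''$ in that square. Altogether,

$$
Y\le C_{k,R}\,\mathcal E+Ck^2e^{-2k}Y+(C/k+C_k/R)(\mathcal E+Y).
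$$

Choosing $k$ large and then $R$ large gives $Y\le C\mathcal E$. Equation (8) gives $1\le CY$. Thus $\mathcal E\ge c$, and Eq. (3) proves Result 1.

### C. Real-space structure of the bath near unit filling

In Secs. IV C–IV E we take $\mu\to0$ and $\mu L^2\to\infty$, and constants are independent of $\mu$. Set

$$
\xi=\mu^{-1/2},\qquad\lambda=\ln(1/\mu),\qquad\rho_*=\mu\lambda/8\pi .
$$

We exclude barriers by proving that

$$
\delta=[1+o(1)]\rho_*,\qquad h_y\ge[1-o(1)]\rho_*-\lambda^2\mathcal K . \tag{13}
$$

The second statement is an operator inequality at a single site.

*Green's function.* Averaging the Dirichlet Green's functions of centered squares with radii between $b$ and $2b$ gives $f_b\ge0$ with $-\Delta f_b=\mathbb 1_0-p_b$. Here $p_b\le Cb^{-2}$ is a probability distribution, and both functions vanish for $|y|_\infty>2b$. The usual logarithmic estimates give

$$
\sum f_b^2\le Cb^2,\qquad \max f_b+\sum|\nabla f_b|^2\le C\ln b,\qquad f_b\ge c\ln b\ \text{ for }|y|\le\sqrt b .
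$$

*One-hole equation.* Let $\chi\ge0$ be a normalized ground state of $\mathcal K+\nu h_0$ with definite hole number and eigenvalue $\varepsilon_\nu$. Put $\mathcal K_\nu=\mathcal K+\nu h_0-\varepsilon_\nu\ge0$, $\beta_y=c_y\chi$, and $\rho_y=\|\beta_y\|^2$. Since $[T,c_y]=-4c_y+(1-2h_y)\sum_{y'\sim y}c_{y'}$,

$$
\big\langle F,(-\Delta_y+\mathcal K_\nu-\mu+\nu\mathbb 1_0)\beta_y\big\rangle=0\quad\text{whenever }h_yF=0 . \tag{14}
$$

Taking $F=\beta_y$ gives

$$
\mathcal Q_y:=\tfrac12\sum_{y'\sim y}\|\beta_y-\beta_{y'}\|^2+\langle\beta_y,\mathcal K_\nu\beta_y\rangle=\tfrac12\Delta\rho_y+(\mu-\nu\mathbb 1_0)\rho_y . \tag{15}
$$

With Cauchy–Schwarz, the same choice gives $-\Delta\sqrt\rho\le(\mu-\nu\mathbb 1_0)\sqrt\rho$.

*Upper bounds.* We claim that, for every small $\epsilon>0$,

$$
T_B\le(1+\epsilon)\mathcal K+C_\epsilon\rho_*,\quad \mu N_B\le C(\mathcal K+\rho_*)\qquad(B\text{ of side }O(\xi)), \tag{16}
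$$

$$
h_y\le C(\rho_*+\lambda\mathcal K), \tag{17}
$$

$$
T_B\le C(\mathcal K+\rho_*/\lambda)\qquad(B\text{ of side at most }\sqrt\xi). \tag{18}
$$

For $0\le s\le1$ and $\alpha=1-s$, the amplitude-damping channel maps $c_y\to\alpha_yc_y$ and $h_y\to\alpha_y^2h_y$. It maps $T$ to $\sum\alpha_y\alpha_{y'}\tau_{yy'}-\sum\alpha_y(\Delta\alpha)_yh_y$, and it preserves $\mathcal K\ge0$. Subtracting the image of $\mathcal K$ from $\mathcal K$ gives

$$
T_s:=\sum\max(s_y,s_{y'})\tau_{yy'}\le\mathcal K+\sum_y\big[(\Delta s)_++2\mu s\big]_yh_y . \tag{19}
$$

If a cell holds two or more holes, the amplitude of each hole vanishes somewhere in that cell. For cells with sides comparable to $\sqrt{\epsilon/\rho_*}$, Eq. (6) therefore gives

$$
\mu N_{\rm cell}\le\mu+C\epsilon\,T_{\rm cell}. \tag{20}
$$

Choose $s=1$ on $B$, decaying smoothly and exponentially on the scale $\xi$, and put $N_s=\sum s_yh_y$. Equation (19) gives $T_s\le\mathcal K+C\mu N_s$. Equation (20) gives $\mu N_s\le C\rho_*/\epsilon+C\epsilon T_s$. Together they prove Eq. (16).

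For Eq. (17), take $\nu=-c_0/\lambda$, so that $\langle\mathcal K\rangle_\chi\le|\nu|\rho_0$. Pair the inequality for $\sqrt\rho$ with $f_\xi$ and use Eq. (16):

$$
\sqrt{\rho_0}\le C(\rho_*+|\nu|\rho_0)^{1/2}+Cc_0\sqrt{\rho_0}.
$$

For small $c_0$ this gives $\rho_0\le C\rho_*$. Hence $\varepsilon_\nu\ge-C|\nu|\rho_*$, which is Eq. (17). Equation (18) follows from Eqs. (19) and (17) with $s=\min\{1,f_\xi/(c\lambda)\}$, for which $\sum[(\Delta s)_++2\mu s]\le C/\lambda$.

*Limiting profile.* From now on $\nu=0$ or $\nu=\lambda^{-2}$. Then $0\le\varepsilon_\nu\le\nu\delta\le C\rho_*/\lambda^2$. So Eqs. (16)–(18) also hold with $\mathcal K_\nu$, and $\rho_y\le C\rho_*$.

Along a subsequence, $\rho_{\lfloor\xi X\rfloor}/\rho_*$ converges weakly to a bounded function $\varrho(X)$ on $\mathbb R^2$. For smooth compactly supported $S$, Eq. (15) gives

$$
\rho_*^{-1}\sum_yS(y/\xi)\mathcal Q_y\to\int(\tfrac12\Delta S+S)\varrho . \tag{21}
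$$

We show that $\varrho=1$ by adding a hole and by removing one.

*Adding a hole.* Following Dyson [11], define

$$
J_y=\min_{a\in A}J(y-a),\qquad J(r)=\min\Big\{1,\frac{\ln(1+|r|)}{\ln(\xi/\lambda^2)}\Big\},
$$

with $J_y=1$ if $A$ is empty. Then $\sum|\nabla J|^2=[4\pi+o(1)]/\lambda$. For $F_y=S(y/\xi)J_y\chi$,

$$
\sum_{\langle yy'\rangle}\|F_y-F_{y'}\|^2+\sum_y\big\langle F_y,(\mathcal K_\nu-\mu+\nu\mathbb 1_0)F_y\big\rangle\ge0 .
$$

Indeed, this is the excitation energy with one extra distinguishable hole, and the ground state of that problem is symmetric.

In the first sum, use $|J_y-J_{y'}|^2\le\sum_a|J(y-a)-J(y'-a)|^2h_a$. In the second, use $\langle J_y\chi,\mathcal K_\nu J_y\chi\rangle=\sum_{\rm moves}\chi\chi'(J_y-J_y')^2$. Each of these contributes at most $\frac12\int S^2\varrho$ in the limit. The cross term vanishes because $\langle|J_y-J_{y'}|\rangle=o(\xi^{-1})$, and $\|J_y\chi\|\to1$. Hence

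$$
\int|\nabla S|^2+(\varrho-1)S^2\ge0 . \tag{22}
$$

*Removing a hole.* We bound $\mathcal Q$ from below cell by cell, in the spirit of Ref. [10]. Fix a small $\epsilon$ and a large $\kappa$. Use cells $B$ with $\rho_*|B|\to\kappa$, each split into $j^2$ subcells $B'$ of area $v$. The integer $j$ is fixed, and large in terms of $\epsilon$ and $\kappa$.

Let $\beta_y^\perp$ be $\beta_y$ minus its mean over $B'$. Subtracting the mean lowers $\sum_{B'}\langle\beta_y,\mathcal K_\nu\beta_y\rangle$. Also, $\sum\|\beta_y^\perp\|^2\le Cv\sum_{B'}\mathcal Q_y$ by Eq. (6). Choose $j$ so that $C_\epsilon\rho_*v\le\epsilon$. Equation (16) then gives

$$
(1+C\epsilon)\sum_{B'}\mathcal Q_y\ge\langle T_{B'}\rangle_\chi+\sum_{B'}\langle\beta_y^\perp,T_{B'}\beta_y^\perp\rangle . \tag{23}
$$

Keep only configurations with two holes in $B'$, and fix the outside. The amplitude is a symmetric matrix $G(y,a)$ with zero diagonal and mean $\bar G$. Removing its mean in both variables gives a matrix $G^\perp$ with trace $-v\bar G$. Each term on the right of Eq. (23) is at least $\|\nabla G^\perp\|^2$, with the gradient in one variable.

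The inverse Neumann Laplacian on mean-zero functions has trace $[1+o(1)]v\lambda/4\pi$. Cauchy–Schwarz therefore gives

$$
\|\nabla G^\perp\|^2\ge[1-o(1)](4\pi/\lambda)\,v\bar G^2 .
$$

Let $\Pi_{B'}$ project onto the uniform two-hole state of $B'$. Summing over outside configurations and over subcells,

$$
(1+C\epsilon)\sum_B\mathcal Q_y\ge\langle O\rangle_\chi,\qquad O=\frac{16\pi}{\lambda v}\sum_{B'}\Pi_{B'} .
$$

Now consider the sector $N_B=n\le n_0:=C\kappa/\epsilon$. In the uniform $n$-hole state of $B$, the mean of $O$ is

$$
[1+o(1)]\frac\mu\kappa\,n(n-1)(1-j^{-2})^{n-2}.
$$

The projector onto the complement of that state is at most $C|B|T_B$, by the Poincaré inequality on $B^n$. Since $\|O\|\,|B|=O(1/\lambda)$, Cauchy–Schwarz gives, for large $j$,

$$
O\ge(1-C\epsilon)\frac\mu\kappa n(n-1)-o(1)T_B .
$$

For $n>n_0$, Eq. (20) gives $2\mu n\le C\epsilon T_B$. Using $n(n-1)\ge(2\kappa-1)n-\kappa^2$ and $\langle T_B\rangle\le\sum_B\mathcal Q_y$, we obtain

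$$
(1+C\epsilon)\sum_B\mathcal Q_y\ge\mu\big[(2-\kappa^{-1})\langle N_B\rangle-\kappa\big].
$$

Sum over cells with a weight $S\ge0$, use Eq. (21), and let $\epsilon\to0$ and $\kappa\to\infty$. The result is $(1-\frac12\Delta)\varrho\le1$. The resolvent of $-\frac12\Delta$ preserves positivity, so $\varrho\le1$.

In Eq. (22), take logarithmic cutoffs $S\to1$ with $\int|\nabla S|^2\to0$. This forces $\varrho=1$. The case $\nu=0$ proves the first statement in Eq. (13).

*Passing to one site.* Let $B$ be the centered square of radius $3\epsilon\xi$, and let $\varphi$ be the mean of $\beta_y$ over $B$. Equation (21) now gives $\sum_B\mathcal Q_y\le C\epsilon^2\rho_*$. With Eq. (6) and $p=p_{\epsilon\xi}$, it follows that

$$
\|\varphi\|^2=[1+O(\epsilon^2)]\rho_*,\qquad \Big\|\sum p_y\beta_y-\varphi\Big\|\le C\epsilon\sqrt{\rho_*},\qquad\langle\varphi,\mathcal K_\nu\varphi\rangle\le C\mu\rho_* .
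$$

Equation (17) gives $\langle\varphi,h_a\varphi\rangle\le C\rho_*^2$. Using Eq. (5) with the ground state of the sector of $\varphi$, we get

$$
\|(1-J_y)\varphi\|^2\le C\rho_*\lambda^{-3},\qquad\|(J_y-J_{y'})\varphi\|^2+\langle J_y\varphi,\mathcal K_\nu J_y\varphi\rangle\le C\mu\rho_* .
$$

Insert $F=f_{\epsilon\xi}(y)J_y\varphi$ in Eq. (14) and sum by parts. The main term is $\langle\varphi,\beta_0-\sum p_y\beta_y\rangle$. By Cauchy–Schwarz, the terms containing $1-J_y$ or $\nu$ are $O(\rho_*/\lambda)$. Those containing $J_y-J_{y'}$, $\mathcal K_\nu$, or $\mu$ are $O(\epsilon^2\rho_*)$.

Thus $\langle\varphi,\beta_0\rangle\ge(1-C\epsilon)\rho_*$, and so $\rho_0\ge[1-o(1)]\rho_*$. For $\nu=\lambda^{-2}$ we have $\mathcal K+\nu h_0\ge\varepsilon_\nu\ge\nu\rho_0$. This completes the proof of Eq. (13).

### D. Effective mass near unit filling

In the square lattice of unit resistors, the resistance between $\hat e_1$ and $-\hat e_1$ is $2-4/\pi$ [12]. By symmetry the origin acts as a parallel resistor of value 2. Removing it leaves the resistance $\pi-2$.

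*Trial function.* Take $u=x_1+\sum_{a\in A}\gamma(a-x)$, with $\gamma$ finitely supported and even in the second coordinate. The moves across any one bond have total weight at most $\delta$.

Two holes at a fixed distance have probability $O(\mu\delta)$. This follows from $\|h_{a'}\beta_a\|\le\|\beta_a-\beta_{a'}\|$ and Eq. (15) with $\nu=0$. Hence

$$
\mathcal E/\delta\le[1+\gamma(-\hat e_1)-\gamma(\hat e_1)]^2+\sum_{\mathbb Z^2\setminus\{0\}}|\nabla\gamma|^2+o(1).
$$

The infimum over $\gamma$ is $\min_s[(1-s)^2+s^2/(\pi-2)]=1/(\pi-1)$, the single-vacancy value [3].

For the matching lower bound, let $u$ be the minimizer. Put $\ell=\lceil\lambda^4\rceil$ and $\zeta(r)=\ell^{-2}e^{-|r|_1/\ell}$, and define

$$
Y=\sum_r\zeta(r)^2\mathsf Ed_{0r}^2,\qquad Y'=\max_{|a|\le\xi}\sum_r\zeta(r)^2\mathsf E[h_ad_{0r}^2],\qquad\mathcal S=\mathcal E+\rho_*Y .
$$

*Holes near the label.* Let $w=\xi^{-1}\theta(x/\xi)\zeta(x'-x)d_{xx'}$, with $\theta$ a fixed smooth bump. A label moves only when a hole is adjacent, so Eq. (5) gives

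$$
\mathcal D(w)\le C(\ell^{-2}\mathcal E+\ell^{-2}Y'+\mu Y).
$$

Fix both labels and all holes but one. Apply Eq. (6) to $\psi w$ as a function of the remaining hole, in a square $B$ of side $C\xi$. The two label sites can be bypassed by bounded detours.

Each move satisfies

$$
\sum_{\rm labels}(\psi w-\psi'w')^2\le(\psi|w|-\psi'|w'|)^2+\psi\psi'\sum_{\rm labels}(w-w')^2 .
$$

Summing therefore gives $Y'\le C\lambda[\langle T_B\rangle+\mathcal D(w)]+C\mu\langle N_B\rangle$, with expectations in $\psi|w|$. Use Eqs. (4) and (16), and absorb the term $C\lambda\ell^{-2}Y'$. This yields

$$
Y'\le C\lambda\mathcal S . \tag{24}
$$

*Coarse-grained gradients.* Let $\eta(x)\propto\vartheta(x/\ell)^2$ be a probability distribution, with $\vartheta$ smooth, positive on $[-20,20]^2$, and supported in $(-30,30)^2$. Define two functions of $A$:

$$
q_1^2=\ell^{-2}\sum_{x,x'}\eta(x)\eta(x')d_{xx'}^2,\qquad q_2=\Big|\sum_{x,x'}[\eta(x)-\eta(x+\hat e_1)]\eta(x')d_{x'x}\Big| .
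$$

The kernel of $q_1$ is $O(\ell^{-3})$, has gradient $O(\ell^{-4})$, and involves $O(\ell^4)$ pairs. The same bounds apply to $q_2$ after Cauchy–Schwarz. Equations (4), (5), and (24) give

$$
\mathcal D(q_i)\le C\ell^{-2}(\mathcal E+Y')\le C\lambda\ell^{-2}\mathcal S . \tag{25}
$$

Next we bound $Y$ by $q_1$. Configurations with a hole in $[-10\ell,10\ell]^2$ contribute at most $C\ell^2Y'$. Separations $r$ in that square contribute at most $C\mathsf Eq_1^2$, by translation invariance.

In the remaining case suppose, by symmetry, that $r_1>10\ell$. Average $d_{0r}^2\le2d_{0x''}^2+2d_{x''r}^2$ over $x''\in[5\ell,6\ell)\times[0,\ell)$, where $\zeta(r)^2\le e^{-8}\zeta(r-x'')^2$. The four directions contribute at most $C\mathsf Eq_1^2+8e^{-8}Y$. Therefore

$$
Y\le C\mathsf Eq_1^2+C\ell^2\lambda\mathcal S . \tag{26}
$$

*Reduction to one hole.* Let $Q=[-40\ell,40\ell]^2$, and let $y_0$ be one of its corners. For a set $A'$ of all holes but one, with $y_0\notin A'$, write $\psi(y)=\psi(A'\cup\{y\})$, taken to be zero for $y\in A'$. Use the same notation for other functions. Call $A'$ *flat* if $\psi(y)\ge(1-\epsilon)\psi(y_0)$ throughout $Q$. A flat set has no hole in $Q$.

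Let $q$ be $q_1$ or $q_2$, and put $\phi=\psi q$. If $A'$ is not flat, then

$$
\phi(y_0)^2\le C\epsilon^{-2}\ln\ell\sum_{\langle yy'\rangle\subset Q}\big[(\phi-\phi')^2+\psi\psi'(q-q')^2\big]. \tag{27}
$$

To see this, suppose Eq. (27) fails. Equation (6) then puts $\phi/\phi(y_0)$ within $\epsilon/4$ of one throughout $Q$. Since $\psi\psi'(q-q')^2\ge\phi\phi'\ln^2(q/q')$, it also gives $|\ln(q/q(y_0))|\le\epsilon/4$. So $A'$ is flat.

Sum Eq. (27) over the sets that are not flat and apply Eq. (18), noting that $\ln\ell=o(\lambda)$. Then apply Eq. (13) to $\phi$ at the site $y_0$. With Eq. (25),

$$
[1-o(1)]\rho_*\mathsf Eq^2\le\sum_{A'\,\rm flat}\psi(y_0)^2q(y_0)^2+C\lambda^3\ell^{-2}\mathcal S . \tag{28}
$$

*The one-hole network.* Fix a flat $A'$ and write $u(x,y)$ for label at $x$ and hole at $y$. Let $\mathcal F_x$ be the unweighted sum of $(u-u')^2$ over the moves of this hole in $Q$ that belong to $\mathcal M_x$. Flatness gives

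$$
\sum_{A'\,\rm flat}\psi(y_0)^2\mathcal F_x\le(1-\epsilon)^{-2}\mathcal E . \tag{29}
$$

The hole can leave $y_0$, shift the label by one step, and return, all in $O(\ell)$ moves. So for neighboring $x,x'$,

$$
|u(x,y_0)-u(x',y_0)|^2\le C\ell(\mathcal F_x+\mathcal F_{x'}).
$$

Equation (6) gives $q_1(y_0)^2\le C\ell^{-1}\sum_x\mathcal F_x$, where the sum has $O(\ell^2)$ terms. Combining Eqs. (26), (28), and (29) gives $\mathcal S\le C\ell\mathcal E+o(1)\mathcal S$. Hence

$$
\mathcal S\le C\ell\mathcal E . \tag{30}
$$

In particular, the last term of Eq. (28) is $o(\mathcal E)$.

For $q_2$, put $V(x)=u(x,x+\hat e_1)$. The configuration $(x-\hat e_1,x)$ reaches $(x,x+\hat e_1)$ by one exchange, followed by motion of the hole around the resting label. These resistances add in series, so

$$
|V(x)-V(x-\hat e_1)|^2\le[\pi-1+o(1)]\mathcal F_x .
$$

A single path also gives $|V(x)-u(x,y_0)|^2\le C\ell\mathcal F_x$. Replace $u(x,y_0)$ by $V(x)$ in $q_2$ and sum by parts:

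$$
q_2(y_0)\le\Big([\pi-1+o(1)]\sum_x\eta(x)\mathcal F_x\Big)^{1/2}+C\Big(\ell^{-3}\sum_x\mathcal F_x\Big)^{1/2}.
$$

Equations (28)–(30), followed by $\epsilon\to0$, now give

$$
\rho_*\mathsf Eq_2^2\le[\pi-1+o(1)]\mathcal E . \tag{31}
$$

*Use of the sum rule.* Let $\mathcal H$ be the event that $Q$ contains a hole, so $\mathsf P(\mathcal H)\le C\ell^2\delta$. Outside $\mathcal H$ we have $q_2=|\sum_x\eta(x)W_x|$. Equation (30) and $\mathcal E\le\delta$ give $Y\le C\ell$. By Eq. (8),

$$
\mathsf Eq_2\ge1-C(\ell^2\delta)^{1/4}\ell^2\sqrt Y=1-o(1).
$$

Equation (31) thus gives $\mathcal E\ge[1-o(1)]\delta/(\pi-1)$. With Eqs. (3) and (13), this proves Result 2.

### E. Effect of reduced impurity mobility

Let $U_{\rm ib}=\infty$ and $t=t_{\rm imp}<1$. Then $H_t=H_1+(1-t)X$, where $X$ is the sum of all impurity hops.

Use the trial state $\psi J_x$, with $\ln(1+|r|)$ replaced by $\max(0,\ln|r|)$ in $J$. It vanishes whenever a hole is adjacent to the impurity, so $X$ annihilates it. Its energy exceeds the ground-state energy of $H_1$ by at most $C\delta/\lambda$.

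The ground state of $H_t$ therefore has $(1-t)\langle X\rangle\le C\delta/\lambda$. Second-order perturbation theory and lattice symmetry give $m_0/m^*\le\langle X\rangle/4$. This proves Result 3.

### F. Quasiparticle residue near unit filling

For $U_{\rm ib}=\infty$, the impurity can be created only on an empty site, so $Z_0\le1-n_{\rm b}$.

For finite $U=U_{\rm ib}$, let the bath have $M\ge1$ holes and put $\delta=M/L^2$. Since $Z_0\le1$, we may assume that $\delta$ is small. Let $\psi_M$ be the ground state of $T$ in this sector, with energy $E_M$. The identity $\sum_y\langle c_y\psi_M,(T-E_M)c_y\psi_M\rangle=-E_M$ shows that $E_{M-1}\le E_M$.

Up to a constant, $H=T-t_{\rm imp}\Delta_x+U(1-h_x)$. Any attraction binds in two dimensions. So there is a normalized, finitely supported $\gamma$ with

$$
(1+t_{\rm imp})\sum|\nabla\gamma|^2-U\gamma(0)^2=-\epsilon_B<0 .
$$

Take the trial state $\sum_xa_x^\dagger\Gamma_x^\dagger\psi_{M-1}$, where $\Gamma_x^\dagger=\sum_y\gamma(y-x)c_y^\dagger$. Its bath energy above $E_{M-1}$ is $\langle\Gamma_x[T,\Gamma_x^\dagger]\rangle$. This term, the remaining energy terms, and the norm are expectations of local number-conserving operators. They equal their hole-free values up to $O(\delta)$. The polaron ground-state energy is thus at most $E_M+U-\epsilon_B+O(\delta)$.

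The bare state has mean energy $E_M+U(1-\delta)$ and variance $U^2\delta(1-\delta)$. Chebyshev's inequality gives

$$
Z_0\le\frac{U^2\delta}{[\epsilon_B-O(\delta)]^2},
$$

which proves Result 4. The weak-coupling weight found in Ref. [2] therefore cannot remain in the ground state as $n_{\rm b}\to1$. The bound does not exclude a narrow resonance at higher energy.

### G. Experimental realization

The symmetric point is approximated by one spin-flipped atom in a strongly interacting lattice Bose gas, whose motion can be followed with a quantum-gas microscope [13]. At finite on-site interaction $U$, superexchange provides a second way for the impurity to move. We therefore expect the divergence in Eq. (9) to be visible for $t_{\rm b}/U\ll1-n_{\rm b}\ll1$.

## V. Conclusion

In the two-component hard-core limit with equal hoppings, the impurity has a finite mass in the thermodynamic limit throughout the partly filled regime. Near unit filling, $m^*/m_0$ diverges as $(\pi-1)/(1-n_{\rm b})$. Any fixed reduction of the impurity hopping adds at least a logarithmic factor. The ground-state residue vanishes at least linearly in $1-n_{\rm b}$ for every repulsive coupling.

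We have not proved that $Z_0$ stays positive in the thermodynamic limit, or that the mass is finite away from the symmetric point. The proof of Eq. (9) also gives no rate for its error term.
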